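\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{result}{Result}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Integrating nonlinear stochastic dynamics on Quantum Computers:\\ A grid-independent Fokker-Planck solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fokker-Planck equation turns a noisy nonlinear dynamical system into a linear problem that a quantum computer can integrate. For general drifts, however, the cost of existing quantum solvers grows polynomially with the spatial resolution. In this paper, we remove this growth. For $d$ variables, constant diffusion $D$ and drift components bounded by $F$, the cost of reaching time $T$ is set by $\tau=dF^2T/(2D)$. Three results are proved: (i) the time-evolved distribution can be prepared to error $\epsilon$, without post-selection, with $\cO(\tau+\log(1/\epsilon))$ evaluations of the drift, however fine the grid; (ii) the amplitude-encoded solution can be prepared at a cost in which $1+\tau$ replaces the product of $T$ and the norm of the discretised operator; and (iii) a sharper form of the first count is optimal up to a factor $\log(\tau/d)$, and up to a constant at high precision. Both solvers have gate counts that depend on the grid size through a polylogarithmic factor. The drift need not be smooth, weakly nonlinear, divergence-free or a gradient.
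\end{abstract}

\maketitle

\section{Introduction}

Nonlinear systems with stochastic forcing appear throughout fluid mechanics, climate science and chemistry. Their probability distributions obey a linear equation on a space whose size is exponential in the number of variables, which makes them a natural target for quantum computers. Existing quantum approaches fall into three groups.
First, the discretised Fokker-Planck equation can be passed to a quantum solver for linear Ordinary Differential Equations (ODEs), which stores the distribution in amplitudes \cite{Tennie,Gnana,JLY}. Tennie and Magri \cite{Tennie}, whose work is our starting point, obtained an oracle count proportional to the norm of the discretised operator, and identified non-normality as a further obstacle. The norm grows as $\Delta x^{-2}$ with the grid spacing $\Delta x$. Under a dissipativity condition, the optimal ODE solver of Ref.~\cite{Chin} lowers the growth to $\Delta x^{-1}$.
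Second, the distribution can be stored in measurement probabilities, either by running a classical time stepper coherently \cite{Montanaro,AnMLMC} or by mapping the dynamics to a Lindblad equation \cite{WuLi}. This avoids post-selection, but the cost again grows with the resolution in time or space.
Third, special structure can be exploited. Examples are weak nonlinearity \cite{Liu}, gradient drifts \cite{Kharazi}, and diffusion equations with a multilevel structure, for which polylogarithmic mesh dependence has been reached \cite{Li}. For quadratic drifts that preserve norm and volume, the cost can even be polylogarithmic in the number of variables \cite{Bravyi}. None of these results covers a general drift.

In this paper, we develop solvers for an arbitrary bounded drift in which the resolution no longer sets the number of oracle calls. The large norm of the Fokker-Planck operator is due to free diffusion, which is known in advance. We therefore start from a superposition of freely diffusing trajectories and pay only for the change that the drift makes to it. This change stays bounded as the grid is refined. A compressed representation of the trajectories then keeps the gate count polylogarithmic in their length.

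The construction draws on several earlier ideas. Removing a known large term is the aim of interaction-picture simulation \cite{LowWiebe}; here the remaining drift term is itself of order $\Delta x^{-1}$, so a splitting of the operator and a norm bound do not suffice. Rare excitations of many ancillas were exploited for Lindblad simulation in Ref.~\cite{CleveWang}. Our superposition of starting times is the reuse technique for transducers \cite{BJY}, and its combination with a factorial tail bound follows the query-optimal Hamiltonian and Lindblad simulators of Refs.~\cite{ChenH,ChenL,WangYe,Kitchen}. Those simulators are charged for every jump of the process. What is new here is an encoding in which the jumps of free diffusion cost no oracle calls and almost no gates, together with the resulting upper and lower bounds.

Section~\ref{sec:formalism} recalls the Fokker-Planck equation. Section~\ref{sec:cost} discretises it and evaluates the cost of existing solvers. The new solvers are constructed in Sec.~\ref{sec:strategies}, and lower bounds and an example are given in Sec.~\ref{sec:results}. Sections~\ref{sec:discussion} and \ref{sec:conclusions} contain the discussion and conclusions. The longer proofs are in the appendices.

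\section{Fokker-Planck Formalism}\label{sec:formalism}

We consider $d$ dynamical variables that evolve as
\begin{equation}\label{eq:sde}
d\bx=\mathbf{f}(\bx,t)\,dt+\sqrt{2D}\,d\mathbf{W},\qquad 0\le t\le T,
\end{equation}
where $\mathbf{W}$ is a standard Wiener process and $D>0$ is constant, as in the model systems of Ref.~\cite{Tennie}. The distribution function obeys \cite{Risken}
\begin{equation}\label{eq:fp}
\partial_t\rho=-\boldsymbol{\nabla}\cdot(\mathbf{f}\rho)+D\nabla^2\rho .
\end{equation}
The domain is a periodic box. Reflecting boundaries reduce to this case by mirroring the box and the drift along each axis.

We make two assumptions on the drift. Its components satisfy $|f_i(\bx,t)|\le F$, and the map $t\mapsto\mathbf{f}(\cdot,t)$ has total variation at most $F_{\rm var}<\infty$ in the maximum norm. For autonomous systems $F_{\rm var}=0$. The central parameter of this paper is
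\begin{equation}\label{eq:tau}
\tau=\frac{dF^2T}{2D}.
\end{equation}
By Girsanov's theorem \cite{KS}, $\tau/2$ bounds the relative entropy between the trajectories of Eq.~\eqref{eq:sde} and those of free diffusion. This observation motivates the solvers, but is not used in the proofs.

\section{The cost of integrating the Fokker-Planck equation on Quantum Computers}\label{sec:cost}

\subsection{Discretisation in space and time}\label{sec:discretisation}

We take $N\ge3$ points of spacing $\Delta x$ per variable and label them by $\bx\in\mathbb{Z}_N^d$. Let
\begin{equation}
\lambda=\frac{2D}{\Delta x^2},\qquad v_i=\frac{f_i\,\Delta x}{2D},\qquad u=\frac{F\Delta x}{2D}.
\end{equation}
Central differences turn Eq.~\eqref{eq:fp} into the master equation of Ref.~\cite{Tennie},
\begin{equation}\label{eq:master}
\dot{\bp}=\bR(t)\,\bp,
\end{equation}
in which probability flows from $\bx$ to $\bx+\sigma\mathbf{e}_i$, $\sigma=\pm1$, at the rate $\lambda[1+\sigma v_i(\bx,t)]/2$. As in that work, we require $u\le1$, so that the rates are non-negative. Refining the grid sends $u$ to zero. The diagonal entries of $\bR$ equal $-d\lambda$, hence
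\begin{equation}\label{eq:compare}
T\|\bR\|_2\ \ge\ d\lambda T=\tau/u^2 .
\end{equation}

Let $\bU(t,s)$ be the propagator of Eq.~\eqref{eq:master}. For a time step with $\mu=d\lambda\Delta t\le1$, the Euler matrix $\boldsymbol{1}+\Delta t\bR$ describes a random walk. The walker rests with probability $1-\mu$ and moves by $\sigma\mathbf{e}_i$ with probability $\mu(1+\sigma v_i)/(2d)$. On any subinterval of $[0,T]$, the product of Euler matrices differs from the propagator by at most
\begin{equation}\label{eq:euler}
\Delta t\,\big(2d^2\lambda^2T+dF_{\rm var}/\Delta x\big)
\end{equation}
in the induced 1-norm, and by at most $N^{d/2}$ times this in the 2-norm (App.~\ref{app:errors}).

The drift is accessed through an oracle
\begin{equation}
\ket{i,\bx,t}\ket{y}\mapsto\ket{i,\bx,t}\ket{y\oplus f_i(\bx,t)},
\end{equation}
which is equivalent to the oracle for the entries of $\bR$ in Ref.~\cite{Tennie}.\footnote{We regard the returned values as exact. Rounding the drift by $\delta f$ changes $\bp(T)$ by at most $dT\,\delta f/\Delta x$ in the 1-norm.} We write $\mathcal{P}$ for any factor that is polynomial in $d$, in $\log(1/\epsilon)$, and in the bit lengths of an oracle answer and of $N,\Delta x,D,F,F_{\rm var},T$. Here $0<\epsilon\le1/2$ is the target error. In particular, $\mathcal{P}$ is polylogarithmic in $N$ and $1/\Delta x$. By Eq.~\eqref{eq:euler}, a number $n$ of Euler steps with $\log n\le\mathcal{P}$ suffices in either norm.

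\subsection{Applying existing quantum solvers to the master equation}\label{sec:existing}

There are two natural outputs. The first is the normalised state $\ket{\bp(T)}\propto\sum_\bx p_\bx(T)\ket{\bx}$. Define
\begin{equation}
b=\max_{t\le T}\frac{\|\bp(t)\|_2}{\|\bp(T)\|_2},\qquad C=\sup_{s\le t\le T}\|\bU(t,s)\|_2 .
\end{equation}
With Krovi's algorithm \cite{Krovi}, Ref.~\cite{Tennie} obtains $bCT\|\bR\|_2$ oracle calls, up to logarithms and a polynomial in $d$. By Eq.~\eqref{eq:compare}, this is at least $bC\tau/u^2$.

If $\bR$ is constant and $\bR+\bR^\dagger\le0$, then $C=1$ and $\bR=-\boldsymbol{G}^\dagger\boldsymbol{G}-i\boldsymbol{H}$ with $\boldsymbol{H}$ hermitian. Chin et al.~\cite{Chin} then achieve the leading terms $bT\|\boldsymbol{H}\|_2$ and $b\sqrt{T}\|\boldsymbol{G}\|_2$, which are optimal for generic block encodings. For Eq.~\eqref{eq:master}, the first term is of order $b\tau/u$ already for the constant drift $f_i=F$, and the second is at least $b\sqrt{\tau}/u$.

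The second output is a register whose measurement statistics are $\bp(T)$. This is the form needed for ensemble averages. The Lindblad equation of Wu and Li \cite{WuLi} provides it, with jump operators $-i\sqrt{2D}\,\partial_{x_i}$. At resolution $\Delta x$ their squared norms add up to order $d\lambda$, so the query-optimal simulators \cite{ChenL,WangYe,Kitchen} need order $\tau/u^2$ calls. Running the Euler walk coherently has the same cost at best.

In summary, each of these counts diverges as the grid is refined. Table~\ref{tab:costs} compares them with the counts derived next.

\begin{table}
\caption{Leading factors of the oracle counts for $\tau\ge1$. Logarithms and further powers of $d$ are omitted. The parameter $u\le1$ is proportional to $\Delta x$.}\label{tab:costs}
\begin{ruledtabular}
\begin{tabular}{lll}
Output & Solver & Calls\\ \hline
distribution & Ref.~\cite{WuLi} with \cite{ChenL,WangYe,Kitchen} & $\tau/u^2$\\
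distribution & Result~\ref{res:law} & $\tau$\\
$\ket{\bp(T)}$ & Ref.~\cite{Tennie} & $bC\tau/u^2$\\
$\ket{\bp(T)}$ & Ref.~\cite{Chin}, only for $C=1$ & $b\tau/u$\\
$\ket{\bp(T)}$ & Result~\ref{res:amp} & $bC\tau$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Grid-independent strategies}\label{sec:strategies}

We first construct a subroutine that generates a superposition of trajectories with far fewer oracle calls than time steps (Sec.~\ref{sec:subroutine}). Two choices of its input then give a solver for the distribution (Sec.~\ref{sec:law}) and a solver for $\ket{\bp(T)}$ (Sec.~\ref{sec:amp}).

\subsection{Generating trajectories from free diffusion}\label{sec:subroutine}

Consider $n=2^L$ Euler steps. We attach to each step a \emph{coin} register with basis states $\ket{\rm rest}$ and $\ket{i}\ket{\sigma}\ket{g}$, where $g\in\{0,1\}$ is a spare bit. A basis state $a$ stands for the displacement $\mathbf{s}(a)=0$ or $\sigma\mathbf{e}_i$, respectively. A position register holds the starting point $\bx_0$, and the position after $k$ steps is $\mathbf{X}_k=\bx_0+\sum_{j\le k}\mathbf{s}(a_j)$. Free diffusion corresponds to the coin state
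\begin{equation}
\ket{\omega}=\sqrt{1-\mu}\,\ket{\rm rest}+\sqrt{\frac{\mu}{d}}\sum_{i=1}^d\ket{i}\ket{\rm sym}\ket{0},
\end{equation}
where $\ket{\rm sym},\ket{\rm asym}=(\ket{{+1}}\pm\ket{{-1}})/\sqrt2$.

Suppose that step $k$, taken from position $\bx$, should instead use the coin state
\begin{equation}\label{eq:coin}
\ket{\omega_{k,\bx}}=\beta\ket{\omega}+\sqrt{\eta}\,\ket{\xi_{k,\bx}},\qquad\beta=\sqrt{1-\eta}.
\end{equation}
Here $\ket{\xi_{k,\bx}}$ is a unit vector orthogonal to $\ket{\omega}$, and $\eta$ is the same for all $k$ and $\bx$. Our goal is the isometry
\begin{equation}\label{eq:V}
V\ket{\bx_0}\ket{\omega}^{\otimes n}=\ket{\bx_0}\sum_{a_1,\ldots,a_n}\prod_{k=1}^n\langle a_k\ket{\omega_{k,\mathbf{X}_{k-1}}}\,\ket{a_1\ldots a_n}.
\end{equation}

Let $\Pi_j$ project coins $j+1,\ldots,n$ onto $\ket{\omega}$, with $\Pi_n=1$. The projectors $\Lambda_0=\Pi_0$ and $\Lambda_j=\Pi_j-\Pi_{j-1}$ are mutually orthogonal and sum to one. We say that a vector in the range of $\Lambda_j$ has \emph{level} $j$; the level is the last step at which it deviates from free diffusion. Let $E_k$ apply $\Pi_{k-1}$ and then replace the state $\ket{\omega}$ of coin $k$ by $\ket{\xi_{k,\mathbf{X}_{k-1}}}$, controlled on the position register and the earlier coins. Its output has level $k$, so that
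\begin{equation}\label{eq:ito}
E_k^\dagger E_l=\delta_{kl}\,\Pi_{k-1}.
\end{equation}
This is a discrete counterpart of the It\^{o} isometry. Define
\begin{equation}\label{eq:AB}
A=\sqrt{\eta}\sum_{0\le j<k\le n}\beta^{k-j-1}E_k\Lambda_j,\qquad B=\sum_{j=0}^n\beta^{n-j}\Lambda_j .
\end{equation}
The operator $A$ advances directly to the next deviation, and $B$ completes the trajectory without one. We show in App.~\ref{app:queries} that $V=\sum_mBA^m\Pi_0$, and that the terms decay factorially once $m$ exceeds $n\eta$.

The terms must interfere, so the circuit may not keep a record of $m$. We achieve this by starting the iteration at a superposition of times. For an integer $q$, the steps are as follows.
\begin{enumerate}
\item Add a clock with basis states $\ket{\rm run}$, $\ket{{\rm wait},r}$ and $\ket{{\rm done},r}$, $1\le r\le4q$. Prepare it in $q^{-1/2}\sum_{r\le q}\ket{{\rm wait},r}$.
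\item For $r=1,\ldots,4q$, exchange $\ket{{\rm wait},r}$ and $\ket{\rm run}$ conditioned on $\Pi_0$, and then apply
\begin{equation}\label{eq:round}
\ket{\rm run}\ket{\psi}\mapsto\ket{\rm run}A\ket{\psi}+\ket{{\rm done},r}B\ket{\psi}.
\end{equation}
\item Amplify the clock state $(4q)^{-1/2}\sum_r\ket{{\rm done},r}$ by one round of oblivious amplitude amplification \cite{BCCKS}.
\end{enumerate}

\begin{result}\label{res:sub}
Let $n\eta\le\tau'$, and suppose that $\ket{\omega}\mapsto\ket{\xi_{k,\bx}}$ can be applied, controlled on $(k,\bx)$, with two oracle calls. For $0<\delta<1$, set
\begin{equation}\label{eq:q}
q=\left\lceil4\tau'+\frac{4\log(1/\delta)}{\log(\ee+\log(1/\delta)/\tau')}\right\rceil .
\end{equation}
Then steps 1--3 apply $V$ with error at most $4\sqrt{\delta}$ and make $24q$ oracle calls.
\end{result}

The proof is in App.~\ref{app:queries}. Writing out the $n$ coins would take at least $n$ gates. In App.~\ref{app:gates} we prove that they can be kept in a compressed form throughout. For the coin states used below, the subroutine then reaches error $\cO(\sqrt\delta)$ with $\mathrm{poly}(q,\log n,\log(1/\delta))\,\mathcal{P}$ gates. The same bound covers preparing and unpreparing $\ket{\omega}^{\otimes n}$, and adding $\sum_k\mathbf{s}(a_k)$ to the position register.

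\subsection{Integration without post-selection}\label{sec:law}

To sample the Euler walk, we would like the coin amplitudes to be the square roots of the transition probabilities. For one direction, their overlap with $\ket{\rm sym}$ is
\begin{equation}
h(v)=\tfrac12\big(\sqrt{1+v}+\sqrt{1-v}\big),
\end{equation}
which depends on the position through $v$. The spare bit removes this dependence. Since $h(v)\ge h(u)$ for $|v|\le u$, we can set $\gamma_v=h(u)/h(v)$ and
\begin{align}
\ket{\phi_v}&=\sum_{\sigma}\sqrt{\frac{1+\sigma v}{2}}\,\ket{\sigma}\Big(\gamma_v\ket{0}+\sqrt{1-\gamma_v^2}\,\ket{1}\Big),\nonumber\\
\ket{\omega_{k,\bx}}&=\sqrt{1-\mu}\,\ket{\rm rest}+\sqrt{\frac{\mu}{d}}\sum_i\ket{i}\ket{\phi_{v_i}},\label{eq:coin1}
\end{align}
where $v_i$ is evaluated at $\bx$ and at the start of step $k$. Measuring this coin gives exactly the Euler transition probabilities. Its overlap with $\ket{\omega}$ is the constant $\beta=1-\mu[1-h(u)]$. From $h(u)\ge h(u)^2=(1+\sqrt{1-u^2})/2\ge1-u^2/2$, we find
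\begin{equation}\label{eq:eta}
\eta\le2(1-\beta)\le\mu u^2=\tau\,\Delta t/T .
\end{equation}
The grid spacing has cancelled: the values of $\eta$ over all steps add up to at most $\tau$.

In $\ket{\omega_{k,\bx}}-\beta\ket{\omega}$, the component along $\ket{\rm rest}$ is known, and the component with direction $i$ has squared norm $\mu[1+\beta^2-2\beta h(u)]/d$. Neither depends on the drift. To obtain $\ket{\xi_{k,\bx}}$, we thus unprepare $\ket{\omega}$, prepare a known superposition of directions, call the oracle for $f_i$, rotate the two qubits $(\sigma,g)$, and erase $f_i$ with a second call. Result~\ref{res:sub} applies. Adding the displacements to the position register after $V$ advances its distribution by $n$ Euler steps.

To keep the gate count linear in $\tau$, let $\ell=\log[(2+\tau)/\epsilon]$ and split $[0,T]$ into $K=\lceil\tau/\ell\rceil$ equal segments. Each segment uses fresh coins, $\tau'=\tau/K$ and $\delta=\Theta(\epsilon^2/K^2)$, so that the errors add up to at most $\epsilon/2$. We choose $n$ such that Eq.~\eqref{eq:euler} is below $\epsilon/2$. In all cases $q=\cO(\ell)$, so a segment takes $\mathcal{P}$ gates. For $K=1$ the oracle count is given by Eq.~\eqref{eq:q}, and for $K>1$ it is $\cO(K\ell)=\cO(\tau)$. This proves our main result.

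\begin{result}\label{res:law}
Given one copy of any state whose position register has distribution $\bp(0)$, a unitary circuit produces a position register whose distribution is within total variation distance $\epsilon$ of $\bp(T)$. It uses $(1+\tau)\mathcal{P}$ gates and $\cO(Q)$ oracle calls, where
\begin{equation}\label{eq:Q}
Q=1+\tau+\frac{\log(1/\epsilon)}{\log(\ee+\log(1/\epsilon)/\tau)}
\end{equation}
and the implied constant is absolute.
\end{result}

Neither $b$ nor $C$ appears, so non-normality has no effect on this solver. The exponential overhead in $T$ discussed in Refs.~\cite{Tennie,ALWZ} concerns amplitude-encoded outputs and does not apply here.

Result~\ref{res:law} also yields averages for the continuous system \eqref{eq:sde}. Let $|\varphi|\le1$ be an efficiently computable observable and let the system start at a grid point. Suppose that $\Phi(\bx,t)=\mathbb{E}[\varphi(\bx(T))\,|\,\bx(t)=\bx]$ is a classical solution of the backward equation, and that the maximum norm and the spatial $\alpha$-H\"older constant of each $\partial_{x_i}^2\Phi$ are at most $\Gamma$. The grid then biases the average by at most
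\begin{equation}\label{eq:bias}
dT\,\Gamma\,(D\Delta x^\alpha+F\Delta x),
\end{equation}
see App.~\ref{app:errors}. We refine the grid until this is below $\epsilon$. Amplitude estimation \cite{BHMT} then returns $\mathbb{E}\varphi(\bx(T))$ to accuracy $\cO(\epsilon)$, with probability at least $2/3$, using $\cO(Q/\epsilon)$ oracle calls. The regularity of the problem enters only the gate count, and only through $\alpha^{-1}$ and $\log\Gamma$.

\subsection{Integration by block encoding of the propagator}\label{sec:amp}

For the output $\ket{\bp(T)}$, we need amplitudes that are linear in the transition probabilities. We take $\beta=(1+\mu u^2)^{-1/2}$ and
\begin{equation}\label{eq:coin2}
\ket{\xi_{k,\bx}}=\frac{1}{\sqrt d}\sum_i\ket{i}\ket{\rm asym}\Big(\frac{v_i}{u}\ket{0}+\sqrt{1-\frac{v_i^2}{u^2}}\,\ket{1}\Big).
\end{equation}
This state is again prepared with two oracle calls, and $\eta=\beta^2\mu u^2\le\tau\Delta t/T$. The product $\langle\omega\ket{a}\langle a\ket{\omega_{k,\bx}}$ equals $\beta(1-\mu)$ for $a={\rm rest}$ and $\beta\mu(1+\sigma v_i)/(2d)$ for $a=(i,\sigma,0)$, and it vanishes for $g=1$. These are the Euler transition probabilities multiplied by $\beta$. Let $\Sigma$ be the unitary that adds all displacements to the position register. Equation~\eqref{eq:V} gives
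\begin{equation}\label{eq:block}
\bra{\omega}^{\otimes n}\,\Sigma V\,\ket{\omega}^{\otimes n}=\beta^n(\boldsymbol{1}+\Delta t\bR_n)\cdots(\boldsymbol{1}+\Delta t\bR_1),
\end{equation}
where $\bR_k$ is $\bR$ at the start of step $k$.

We now split $[0,T]$ into $K=\lceil\tau\rceil$ equal segments with propagators $\bU_1,\ldots,\bU_K$. On each of them $\beta^n\ge\ee^{-1/2}>1/2$. After one ancilla rotation, Eq.~\eqref{eq:block} therefore block-encodes $\bU_j/2$ to error $\delta'$ with $\cO(\log(1/\delta'))$ oracle calls. The index $j$ may be in superposition, since it only shifts the time passed to the oracle.

The segments are joined by a linear system, following Ref.~\cite{Berry}. Put $\bU_j=\boldsymbol{1}$ for $j>K$ and
\begin{equation}
\bM=\boldsymbol{1}-\sum_{j=1}^{2K-1}\ket{j}\bra{j-1}\otimes\bU_j .
\end{equation}
A linear combination of two block encodings gives $\bM/3$. The inverse of $\bM$ has $2K$ non-zero block diagonals whose entries are propagators, so $\|\bM^{-1}\|_2\le2KC$. The singular values of $\bM/3$ thus lie in $[1/\kappa,1]$ with $\kappa=6KC$. For such a matrix, the algorithm of Ref.~\cite{Costa} prepares the normalised solution of a linear system to error $\epsilon'$ with $\cO(\kappa\log(1/\epsilon'))$ uses of the block encoding and of the circuit that prepares the right-hand side.

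With the right-hand side $\ket{0}\ket{\bp(0)}$, block $j$ of the solution is proportional to $\bp(\min(j,K)T/K)$. The blocks $j\ge K$ carry a fraction of at least $1/(2b^2)$ of the squared norm, and $\cO(b)$ rounds of amplitude amplification select them. It suffices to take $\epsilon'=\Theta(\epsilon/b)$ and $\delta'=\Theta(\epsilon'/\kappa)$, because a perturbation of $\bM$ of size $\delta'$ changes the normalised solution by $\cO(\kappa\delta')$. Multiplying the three costs gives the following.

\begin{result}\label{res:amp}
Given a circuit that prepares $\ket{\bp(0)}$ and upper bounds $b$ and $C$, the state $\ket{\bp(T)}$ can be prepared to 2-norm error $\epsilon$, with heralded success of probability $\Omega(1)$, using
\begin{equation}
\cO\Big(bC\,(1+\tau)\log^2\frac{bC(1+\tau)}{\epsilon}\Big)
\end{equation}
calls to the oracle and to that circuit. The gate count is larger by a factor $\mathcal{P}$.
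\end{result}

In summary, for the task and oracle of Ref.~\cite{Tennie}, the factor $T\|\bR\|_2$, which grows as $N^2$ on a fixed domain, is replaced by $1+\tau$. No condition on $\bR+\bR^\dagger$ is needed.

\section{Analytical results: Lower bounds and a prototypical system}\label{sec:results}

We next ask whether Eq.~\eqref{eq:Q} can be improved. As for Hamiltonian simulation \cite{BACS,BCCKS14}, we encode parities in the dynamics. The added difficulty is that the encoding has to survive diffusion on arbitrarily fine grids. We use a row of potential wells that carries the system forward or stands still according to the input bits. The proof is in App.~\ref{app:lower}.

\begin{result}\label{res:lower}
There is an absolute constant $c_0$ with the following property. Let $d\ge1$, $0<u\le1$, $\tau/d\ge c_0$ and $\epsilon\le1/10$, and let $N$ be a power of two with $uN\ge c_0\log(\tau/d)$. Suppose that a quantum algorithm samples $\bp(T)$ to total variation distance $\epsilon$, from the initial point $\bx=0$, for every drift that is bounded by $F$ and piecewise constant in time. Then it makes
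\begin{equation}
\Omega\big(\tau/\log(\tau/d)\big)
\end{equation}
oracle calls. If $\log(1/\epsilon)\ge c_0\tau$, it makes $\Omega(Q)$ calls.
\end{result}

The product $uN$ depends on the side of the box but not on $\Delta x$, so the bound holds at every resolution. For $\log(1/\epsilon)<c_0\tau$ we have $Q=\cO(\tau)$. Under the stated conditions, Result~\ref{res:law} is therefore always optimal up to a factor $\cO(\log(\tau/d))$. It is optimal up to a constant if $\tau/d$ is bounded or if the precision is high.

To illustrate the parameters, consider the double-well model of Ref.~\cite{Tennie}, with $f(x)=x-x^3/2$ on $[-2,2]$, $D=0.15$ and $T=4$. Here $F=2$ and $\tau=160/3\approx53$ on every grid. In comparison, $T\|\bR\|_2\ge1.2/\Delta x^2$, which is about $8\times10^4$ for $2^{10}$ grid points and $8\times10^{10}$ for $2^{20}$. These figures compare the leading parameters of the two bounds; they omit constants and are not resource estimates.

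\section{Discussion}\label{sec:discussion}

The saving in Result~\ref{res:sub} is a quantum effect, related to van Dam's oracle interrogation \cite{vanDam}. If the coins \eqref{eq:coin1} are written out and measured, they give an entire trajectory after $\cO(Q)$ oracle calls. No classical algorithm can match this on fine grids. Take $d=1$, $\mu=1$ and $v=uz_k$ at step $k$, with uniformly random signs $z_k$, so that $\tau=nu^2$. For the true walk, $\sum_kz_k\sigma_k$ has mean $un$ and variance at most $n$, and it reaches $un/2$ with probability at least $1-4/\tau$. For a classical sampler with at most $un/4$ calls, the queried steps contribute at most $un/4$, and the others have mean zero and variance at most $n$. It reaches $un/2$ with probability at most $16/\tau$. For $\tau\ge40$, sampling trajectories to error below $1/2$ thus takes more than $un/4=FT/(4\Delta x)$ classical calls. This separation concerns oracle calls for whole trajectories. For final-time averages, we claim no advantage over the best classical Monte Carlo method beyond that of amplitude estimation.

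The solvers have three limitations. First, they rely on coherent arithmetic and are meant for fault-tolerant hardware. Second, they need a constant, non-degenerate diffusion. The cost grows as $1/D$ in the deterministic limit, which by Result~\ref{res:lower} is unavoidable up to a logarithm if only a bound on the drift is known. Third, the lower bound uses time-dependent drifts, and structured problems can be cheaper. For example, the method of Ref.~\cite{Kharazi} scales better in $T$ for correlation functions of gradient systems, and that of Ref.~\cite{Bravyi} scales better in $d$. The exact complexity for autonomous drifts, and the remaining factor $\log(\tau/d)$, are left open.

\section{Conclusions}\label{sec:conclusions}

We have shown that the norm of the discretised Fokker-Planck operator is not the right measure of the cost of quantum integration. It can be replaced by $\tau=dF^2T/(2D)$, which depends on the dynamical system and not on the grid.
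First, the time-evolved distribution can be prepared without post-selection, with an oracle count that is additive in $\tau$ and $\log(1/\epsilon)$ and is unaffected by non-normality.
Second, the same subroutine block-encodes the propagator, which reduces the explicit dependence of the amplitude-encoding solver on the resolution from polynomial to polylogarithmic.
Third, the oracle count of the first solver is optimal up to one logarithmic factor. Extending these results to state-dependent and degenerate diffusion is a natural next step.

\appendix

\section{Discretisation errors}\label{app:errors}

In the induced 1-norm, propagators and Euler matrices have norm one, $\|\bR\|_1=2d\lambda$, and
\begin{equation*}
\|\bR(s)-\bR(t)\|_1\le\frac{d}{\Delta x}\max_{i,\bx}|f_i(\bx,s)-f_i(\bx,t)|.
\end{equation*}
The error $\bU(t+\Delta t,t)-\boldsymbol{1}-\Delta t\bR(t)$ of one step equals
\begin{equation*}
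\int_t^{t+\Delta t}\!\big\{[\bR(s)-\bR(t)]\bU(s,t)+\bR(t)[\bU(s,t)-\boldsymbol{1}]\big\}ds .
\end{equation*}
The first term is at most $d\Delta t/\Delta x$ times the variation of the drift during the step. The second is at most $2d^2\lambda^2\Delta t^2$. Summing over the steps gives Eq.~\eqref{eq:euler}. The 2-norm bound follows from $\|\boldsymbol{y}\|_2\le\|\boldsymbol{y}\|_1\le N^{d/2}\|\boldsymbol{y}\|_2$.

The central second difference of $\Phi$ is a weighted average of $\partial_{x_i}^2\Phi$ within distance $\Delta x$, so its error is at most $\Gamma\Delta x^\alpha$. Likewise, the central first difference has error at most $\Gamma\Delta x$. The discrete and continuous generators thus differ on $\Phi$ by at most $d\Gamma(D\Delta x^\alpha+F\Delta x)$. Since $\Phi$ solves the backward equation, this also bounds the time derivative of $\sum_\bx p_\bx(t)\Phi(\bx,t)$. Integration gives Eq.~\eqref{eq:bias}.

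\section{Proof of the oracle count}\label{app:queries}

We prove Result~\ref{res:sub}. Throughout, $\ket{\psi_0}$ is a unit vector in the range of $\Pi_0$, possibly entangled with other registers.

\emph{Expansion.} On the range of $\Pi_{k-1}$, the operator $\beta+\sqrt\eta E_k$ replaces coin $k$ by $\ket{\omega_{k,\mathbf{X}_{k-1}}}$. Hence $V=(\beta+\sqrt\eta E_n)\cdots(\beta+\sqrt\eta E_1)\Pi_0$. Since $\Lambda_jE_k=\delta_{jk}E_k$, Eq.~\eqref{eq:AB} gives
\begin{equation}
BA^m\Pi_0=\eta^{m/2}\beta^{n-m}\sum_{k_1<\cdots<k_m}E_{k_m}\cdots E_{k_1}\Pi_0 ,
\end{equation}
and so $V=\sum_mBA^m\Pi_0$. For fixed $m$, the vectors $E_{k_m}\cdots E_{k_1}\ket{\psi_0}$ are orthonormal. This follows by applying Eq.~\eqref{eq:ito} to the largest indices in an inner product, then to the next largest, and so on. Therefore
\begin{equation}\label{eq:tail}
\|BA^m\ket{\psi_0}\|^2=\binom nm\eta^m(1-\eta)^{n-m}\le\Big(\frac{\ee\tau'}{m}\Big)^m .
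\end{equation}
For $m>3q$ this is at most $(\tau'/q)^m$, and $\tau'/q\le1/4$. Thus
\begin{equation}\label{eq:tailsum}
\sum_{m>3q}\|BA^m\Pi_0\|\le(\tau'/q)^{3q/2}\le\delta .
\end{equation}
For the last inequality, put $y=\log(1/\delta)/\tau'$. Then $q/\tau'\ge4+4y/\log(\ee+y)\ge\sqrt{\ee+y}$, which gives $q\log(q/\tau')\ge\tau'y$.

\emph{One round.} We use two operations on the coins, each controlled on an index $k$ held in an ancilla.
\begin{itemize}
\item[(T)] Flip a qubit conditioned on $\Pi_k$.
\item[(E)] Compute $\mathbf{X}_{k-1}$, apply the unitary $\ket{\omega}\mapsto\ket{\xi_{k,\mathbf{X}_{k-1}}}$ to coin $k$, and uncompute $\mathbf{X}_{k-1}$.
\end{itemize}
A vector of level $j$ is an eigenvector of $\Pi_k$, with eigenvalue one if $j\le k$ and zero otherwise. A binary search with $\cO(L)$ uses of (T) therefore computes the level coherently and exactly.

Conditioned on $\ket{\rm run}$, we compute the level $j$, prepare an index register in the unit vector
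\begin{equation}\label{eq:geometric}
\sqrt\eta\sum_{k=j+1}^n\beta^{k-j-1}\ket{k}+\beta^{n-j}\ket{n+1},
\end{equation}
and uncompute $j$. This is possible because the level has not changed. We then exchange $\ket{\rm run}\ket{n+1}$ and $\ket{{\rm done},r}\ket{0}$, which produces the term $B\ket{\psi}$. On the remaining running branch, index $k$ accompanies a vector in the range of $\Pi_{k-1}$, on which (E) acts as $E_k$. After (E) the level equals $k$, so subtracting the level resets the index register. This realises Eq.~\eqref{eq:round} with two oracle calls and clean ancillas. The waiting branches and the earlier finished branches are unchanged.

\emph{The clock.} We have $\Pi_0A=0$. The exchange at the start of round $r\le q$ hence adds $q^{-1/2}\ket{\psi_0}$ to the running branch, and no exchange removes anything from it. By induction, after round $r$ the branches $\ket{\rm run}$ and $\ket{{\rm done},r}$ carry $A\ket{\chi_r}$ and $B\ket{\chi_r}$, where
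\begin{equation*}
\ket{\chi_r}=q^{-1/2}\sum_{s=1}^{\min(r,q)}A^{r-s}\ket{\psi_0}.
\end{equation*}
The component along the clock state of step 3 is $Z\ket{\psi_0}$, with
\begin{equation}
Z=\frac1{2q}\sum_{s=1}^q\sum_{m=0}^{4q-s}BA^m\Pi_0 .
\end{equation}
Every term with $m\le3q$ has coefficient $1/2$, and the other coefficients lie in $[0,1/2]$. Equation~\eqref{eq:tailsum} gives $\|Z-V/2\|\le\delta/2$.

\emph{Amplification.} Let $W$ consist of steps 1 and 2, followed by a rotation of the clock state of step 3 to zero. Let $P'$ project the clock and all ancillas onto zero, and put $P=P'\Pi_0$, so that $P'WP=Z$. Step 3 is the circuit $W'=-W(2P-1)W^\dagger(2P'-1)W$. Expanding it gives
\begin{equation*}
P'W'P=3Z-4ZZ^\dagger Z .
\end{equation*}
This equals $V$ at $Z=V/2$, because $V^\dagger V=\Pi_0$. As $\|Z\|\le1$, it differs from $V$ by at most $15\delta/2<8\delta$. The unit vectors $W'\ket{\psi_0}$ and $V\ket{\psi_0}$ thus have an overlap with real part at least $1-8\delta$, and their distance is at most $4\sqrt\delta$. The circuit makes $3\cdot4q\cdot2=24q$ oracle calls, which completes the proof.

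\section{Proof of the gate count}\label{app:gates}

We represent the coins by their total counts and by the way these counts split between the halves of each dyadic interval. This is the discrete form of L\'evy's construction of Brownian motion \cite{KS}, which has been used classically for local access to very long random sequences \cite{GGN}. We then store only those splittings that deviate from free diffusion, in the spirit of Zhandry's compressed oracle \cite{Zhandry}.

\emph{Change of basis.} Enlarge each coin register so that it holds a vector $H$ of counts modulo $2n$, one for each of the $4d+1$ coin symbols, together with some work qubits. The symbol $a$ is stored as the $a$-th unit vector, with the work qubits at zero. Let $\mathrm{Mult}_l$ be the multinomial distribution of $l$ draws with probabilities $|\langle a\ket{\omega}|^2$, and put $\ket{\omega_l}=\sum_H\sqrt{\mathrm{Mult}_l(H)}\ket{H}$, so that $\ket{\omega_1}=\ket{\omega}$. For counts $H$ and $H'$ with totals $2l$ and $l$, the hypergeometric distribution $\mathrm{Hyp}(H'|H)=\prod_a\binom{H_a}{H'_a}/\binom{2l}{l}$ satisfies
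\begin{equation}\label{eq:split}
\mathrm{Mult}_{2l}(H)\,\mathrm{Hyp}(H'|H)=\mathrm{Mult}_l(H-H')\,\mathrm{Mult}_l(H').
\end{equation}

For each dyadic interval $I$ of $2l$ steps, define a gate $S_I$ on the first registers of its two halves. Controlled on the count $H$ of the left register, it applies to the right register a unitary that maps $\ket{0}$ to $\sum_{H'}\sqrt{\mathrm{Hyp}(H'|H)}\ket{H'}$ (or the identity if $H$ has the wrong total). It then subtracts the right count from the left one. Let $\mathcal{S}_J$ be the product of all $S_I$ with $I\subseteq J$, larger intervals acting first. Induction on the length of $J$ gives two facts.
\begin{itemize}
\item[(a)] $\mathcal{S}_J\ket{\omega_{|J|}}\ket{0\ldots0}=\ket{\omega}^{\otimes|J|}$, by Eq.~\eqref{eq:split}.
\item[(b)] $\mathcal{S}_J$ maps every basis state whose first register has count $H$ to a superposition of basis states whose counts add up to $H$ modulo $2n$.
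\end{itemize}
Let $\mathcal{S}$ be this product for the full interval. In place of the state $\ket{\psi}$ of the algorithm, we store $\mathcal{S}^\dagger\ket{\psi}$. The unitary $\mathcal{S}$ itself is never applied. By (a), preparing or unpreparing $\ket{\omega}^{\otimes n}$ involves only the first register. By (b), the same is true of reading the total displacement.

\emph{Locality.} Fix a step $k$. The remaining steps are partitioned into $L$ dyadic intervals $J$, namely the siblings of the intervals that contain $k$. Each lies entirely before or after $k$. Gates on disjoint intervals commute, hence
\begin{equation}
\mathcal{S}=\Big(\prod_J\mathcal{S}_J\Big)\,\mathcal{S}^{(k)},
\end{equation}
where $\mathcal{S}^{(k)}$ consists of the $L$ gates $S_I$ with $k\in I$. These act on $L+1$ registers: register $k$ and the first register of each $J$.

To perform (E), we apply $\mathcal{S}^{(k)}$. By (b), $\mathbf{X}_{k-1}$ can now be computed from $\bx_0$ and the first registers of the intervals $J$ before $k$. We act on register $k$, uncompute the position, and undo $\mathcal{S}^{(k)}$.

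To perform (T) for $\Pi_{k-1}$, we again apply $\mathcal{S}^{(k)}$. By (a), we must test that register $k$ is in $\ket{\omega}$ and that each $J$ after $k$ is in $\ket{\omega_{|J|}}\ket{0\ldots0}$. We unprepare $\ket{\omega}$ and the states $\ket{\omega_{|J|}}$, flip the target qubit if registers $k,\ldots,n$ are all zero, and reverse the preceding gates. The case $\Pi_n=1$ is trivial.

Each operation thus changes at most $L+1$ registers, and it tests the others only for being zero. The subroutine contains $\cO(qL)$ such operations. The stored state is therefore always a superposition of basis states with $\cO(qL^2)$ non-zero registers. We encode each such basis state as a padded list of addresses and contents, sorted by address, so that the encoding is unique \cite{Ambainis}. The zero test is a scan of this list. Exchanging an addressed register with a workspace is an involution on lists that is computable in polynomial time, so it has a garbage-free reversible circuit of polynomial size. No quantum random access memory is needed, and the compression is exact.

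\emph{State preparation.} Multinomial and multivariate hypergeometric states are prepared one count at a time, from binomial and hypergeometric conditional distributions. After a rotation that separates its last term, the state \eqref{eq:geometric} has a truncated geometric distribution. Each of these distributions $w(j)$ is supported in $\{0,\ldots,n\}$ and is unimodal with an explicit mode $j_*$. On the support, $\log w(j)$ can be computed in time polynomial in the input length and the required number of digits, using Stirling's series for large factorials.

We use quantum rejection sampling \cite{ORR}. Put $\bar w(j_*)=w(j_*)$, and $\bar w(j)=w(j_*\pm2^r)$ for $2^r\le\pm(j-j_*)<2^{r+1}$. Unimodality gives $w\le\bar w$, and Cauchy's condensation inequality gives $\zeta=\sum_j\bar w(j)\le2$. The function $\bar w$ is constant on $\cO(L)$ blocks whose lengths are powers of two. We obtain $\sum_j\sqrt{\bar w(j)/\zeta}\ket{j}$ by preparing a block label, applying Hadamard gates, and erasing the label, which is a function of $j$. Rotating a flag to the amplitude $\sqrt{\zeta w(j)/(4\bar w(j))}$ produces the desired state with amplitude exactly $1/2$. One round of amplitude amplification completes the preparation. The coin states \eqref{eq:coin1} and \eqref{eq:coin2} need only $\cO(d)$ rotations with explicit angles.

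With finite precision, each preparation circuit returns its target, with zero work qubits, up to an error $\delta''$, at a cost polynomial in $\log(1/\delta'')$. A rotation in the plane of the actual and desired outputs turns it into an exact preparation unitary within operator distance $\delta''$. We use these exact unitaries in all definitions above. Replacing them by the actual circuits does not affect the bound on the number of non-zero registers, and it changes the output by at most $\delta''$ per use. There are $\mathrm{poly}(q,L,d)$ uses, so $\delta''=\delta/\mathrm{poly}(q,L,d)$ suffices. This proves the gate count.

\section{Proof of the lower bounds}\label{app:lower}

We prove Result~\ref{res:lower}. In both constructions, each oracle answer is determined by a single sign of a hidden string $z$. By the polynomial method \cite{Beals}, the output probabilities after $q$ calls are then polynomials in $z$ of degree at most $2q$.

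\emph{Moving wells.} Let $\tau_1=\tau/d=\lambda u^2T$. Let $w$ be the smallest power of two for which $s=uw/8\ge\log(4000\tau_1)$, and put $m=\lfloor\tau_1/(24s)\rfloor$. For large $c_0$, the number $2w$ divides $N$, $m\ge1$ and $m=\Theta(\tau_1/\log\tau_1)$. Each variable $i$ evolves independently and receives signs $z_{i1},\ldots,z_{im}$.

Divide $[0,T]$ into $4m$ intervals of length $t_0=T/(4m)$, four for each sign. A centre starts at $0$. At the beginning of each of the four intervals of $z_{ij}$, it advances by $w/4$ sites if $z_{ij}=-1$, and it stays otherwise. We let $v_i=\pm u$ point towards the nearest site that is congruent to the centre modulo $w$, with $v_i=0$ at these sites and midway between them. After each group of four intervals the centre is a multiple of $w$, so the drift depends only on the current sign. The final centre is $0$ or $w$ modulo $2w$, according to the parity $\chi_i=\prod_jz_{ij}$.

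We show that the walker follows the centre. Let $Y_t$ be their difference on the unwrapped lattice during one interval, and suppose that $|Y_0|\le3w/8$. Until $|Y_t|$ reaches $w/2$, it coincides with the walk on $\mathbb{Z}$ with $v(y)=-u\,\mathrm{sgn}\,y$. The generator $\mathcal{L}$ of this walk acts on $g(y)=\cosh(uy)$ as
\begin{align}
\mathcal{L}g&=\lambda\big[(\cosh u-1)\,g-u\sinh u\,|\sinh uy|\big]\nonumber\\
&\le a\,(2-g),\qquad a=\tfrac12\lambda u\sinh u .
\end{align}
Here we used $\cosh u-1\le\frac u2\sinh u$ and $|\sinh uy|\ge g-1$. Since $\lambda u^2/2\le a\le\lambda u^2$, we have $at_0\ge3s$ and $2at_0\le\tau_1\le\ee^{3s}$. Also $g(Y_0)\le\ee^{3s}$.

Dynkin's formula for the stopped walk bounds the probability of reaching $w/2$ by $(\ee^{3s}+2at_0)/\cosh4s\le4\ee^{-s}$. For the unstopped walk it gives $\mathbb{E}g(Y_{t_0})\le2+\ee^{-at_0}\ee^{3s}\le3$, so $|Y_{t_0}|>w/8$ has probability at most $3/\cosh s\le6\ee^{-s}$. If neither event occurs, the next interval again starts with $|Y_0|\le3w/8$. By a union bound, the final position reveals $\chi_i$ except with probability $40m\ee^{-s}\le1/100$. By Markov's inequality, an exact sample gives all but at most $d/20$ of the parities with probability at least $4/5$. The algorithm does so with probability at least $7/10$.

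Let $P(y|\chi)$ be the probability that the algorithm guesses the parities $y$, averaged uniformly over all $z$ with parities $\chi$. A monomial in $z$ survives this average only if it is a product of complete parities. Hence $P(y|\chi)$ is a non-negative polynomial in $\chi$ of degree at most $2q/m$. Suppose that $2q/m\le d/20$, and put $\mathcal{N}=\sum_{j\le d/20}\binom dj$. The Fourier coefficients of a non-negative function are bounded by its mean $\bar P(y)$, so $P(y|\chi)\le\mathcal{N}\bar P(y)$. Each $y$ is a successful guess for $\mathcal{N}$ values of $\chi$. The average success probability is therefore at most $\mathcal{N}^22^{-d}$.

For $d<20$ we have $\mathcal{N}=1$, and for $d\ge20$ the entropy bound gives $\mathcal{N}\le2^{0.3d}$. In both cases $\mathcal{N}^22^{-d}\le1/2$, which is a contradiction. Thus $q>dm/40=\Omega(\tau/\log(\tau/d))$.

\emph{Precision.} Concatenate the $d$ copies of $[0,T]$ that belong to the $d$ variables, and cut the result into $M\ge\tau$ equal pieces. On piece $j$, use the spatially constant drift $v=uz_j$. Since $uN\ge4\pi$, there is a multiple $\vartheta$ of $2\pi/N$ in $[u/2,u]$. The one-variable generator multiplies $\ee^{i\vartheta x}$ by $\lambda(\cos\vartheta-1+iv\sin\vartheta)$. Therefore
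\begin{equation}
\mathbb{E}\,\ee^{i\vartheta\sum_lx_l(T)}=\ee^{-d\lambda T(1-\cos\vartheta)}\prod_{j=1}^M(\cos\theta+iz_j\sin\theta),
\end{equation}
where $\theta=d\lambda Tu\sin\vartheta/M$ lies in $[0.4\tau/M,\tau/M]$. The coefficient of $z_1\cdots z_M$ has modulus at least
\begin{equation*}
\ee^{-\tau/2}\Big(\frac{\tau}{3M}\Big)^M\ge\Big(\frac{\tau}{5M}\Big)^M .
\end{equation*}
The same expectation over the output of the algorithm differs from the exact one by at most $2\epsilon$ for every $z$, and its coefficient of $z_1\cdots z_M$ vanishes if $2q<M$. Hence $q\ge M/2$ whenever $M\ge\tau$ and $(\tau/5M)^M>2\epsilon$. For $\log(1/\epsilon)\ge c_0\tau$, the largest such $M$ is $\Theta(Q)$, which completes the proof.

\end{document}
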